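# A Short Proof of the Variance and Risk Bounds for Fixed-Threshold One-Bit Toeplitz Covariance Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Chen (2026) bound the operator-norm error of a Toeplitz covariance estimator built from one-bit samples on a sparse ruler. Their bound rests on a variance contraction theorem for quadratic forms in bounded, centered, possibly discontinuous functions of correlated Gaussian variables. We give short proofs of both results. The contraction theorem follows from a classical variance identity and the product rule, with an explicit constant of optimal order in the separation parameter. The oracle and plug-in bounds then follow together from Bernstein's inequality and one Taylor expansion. The sample-size conditions of the original plug-in bound are not needed.

**MSC2020 subject classifications:** Primary 62H12; secondary 60G15, 60E15.

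## 1. Introduction and main results

We consider Gaussian vectors with Toeplitz covariance, of which only a fixed set of coordinates is read, each through a comparator with a nonzero threshold. A lag is estimated by averaging products of centered bits. These products share their factors, the factors are correlated, and the comparator is discontinuous. The central problem is to bound the variance of a weighted sum of such products.

Cheng and Chen (2026) solve it with a pairwise Hoeffding projection and a fusion-frame inequality for degenerate pair chaoses. We show that neither is necessary. In a suitable negative Sobolev norm, differentiating a bounded function costs nothing, and a direct gradient calculation gives the bound.

### 1.1 Notation

We write $|x|$ for the Euclidean norm, $\|M\|$ and $\|M\|_F$ for the operator and Frobenius norms, and $\|f\|_2$ for the Gaussian $L^2$ norm. A matrix with zero diagonal is called hollow. For $x\in\mathbb R^{d-1}$, $T(x)$ is the hollow symmetric Toeplitz matrix with lags $x_s$. Summing along rows gives $\|T(x)\|\le2\sum_s|x_s|$.

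The symbol $\Pi_I$ denotes clipping to an interval $I$, $G$ is a standard normal variable, and $\Phi$ is its distribution function. The constant $K$ may change from line to line. It depends only on the margin $\varepsilon$ and the threshold window $J$ of Section 2.

### 1.2 Model and main results

Let $g\sim N(0,C)$ have unit variances, and let $v_i=h(g_i)$ with $h$ bounded and centered. Theorem 3.1 states that
$$
\operatorname{Var}(v^*Av)\le 16\,\varepsilon^{-1}\|h\|_\infty^2\|h\|_2^2\,\|C\|^2\|A\|_F^2
$$
for every hollow Hermitian $A$ supported on pairs with $|C_{ij}|\le1-\varepsilon$.

Theorem 4.2 deduces the main upper bound of Cheng and Chen for both their oracle and their plug-in estimator. For $n$ snapshots in dimension $d$, its leading term is proportional to $\sqrt{\varphi\log d/n}$, where $\varphi$ is the sum of the reciprocal lag multiplicities of the ruler. Corollary 4.3 recovers their minimax rate.

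### 1.3 Relation to existing work

The results reproved here are Theorems 4.1 and 5.3 of Cheng and Chen (2026), with their Remark 4.5 and Corollaries 5.6, 5.10 and 5.11. None of their lemmas is assumed. We keep their estimators and their plan of linearizing the link and applying Bernstein's inequality at finitely many frequencies. The Hadamard-power argument in Section S2 and the lower bound in Section S3 are also theirs. The full-precision and dithered versions of the problem are studied by Eldar et al. (2020) and Xu and Yang (2026).

Our variance identity is the Hermite form of the classical Gaussian covariance representation (Houdré, Pérez-Abreu and Surgailis, 1998; Bobkov, Götze and Houdré, 2001). It is also the Gaussian case of the formula of Helffer and Sjöstrand (1994). Its weight plays the role of the number operator in the proof of Cheng and Chen, and our vectors $u_{ij}$ are multiples of their residual directions. The new step is the decomposition (S1.3), which writes each coefficient of the gradient as a sum of derivatives of bounded functions.

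For the smooth transform $2\Phi-1$, Li, Wang and Wang (2021, Lemma A3.3) bound such variances by the Poincaré inequality. Barber and Kolar (2018, Lemma 4.5) and Zou and Vershynin (2026) handle discontinuous transforms by splitting off independent noise. Their bounds involve the condition number of $C$, whereas here $C$ may be singular. The circulant embedding in Section S2 is a standard device; see Wood and Chan (1994).

### 1.4 Organization of the paper

Section 2 defines the estimators. Section 3 states the contraction theorem, Section 4 the risk bounds, and Section 5 comments on scope. The proofs are in the supplement that follows.

## 2. Statistical model and estimators

### 2.1 Observations

Let $d\ge2$, and let $X^{(1)},\dots,X^{(n)}$ be independent $N(0,\Gamma)$ vectors with $\Gamma=\gamma_0\{I_d+T(\rho)\}$ and $\gamma_0>0$. For a known $\lambda>0$ and a set $\Omega\subset\{0,\dots,d-1\}$ of size $m$, the data are
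$$
Y_j^{(\ell)}=\operatorname{sign}(X_j^{(\ell)}-\lambda),\qquad j\in\Omega,\quad \ell\le n .
$$
Put $\Omega_s=\{(j,k)\in\Omega^2:k-j=s\}$ and $q_s=|\Omega_s|$, and assume $q_s\ge1$ for $1\le s\le d-1$. Define
$$
\varphi=\sum_{s=1}^{d-1}q_s^{-1},\qquad \kappa=\|\Gamma_{\Omega,\Omega}\|/\gamma_0,\qquad S_1=\sum_{s=1}^{d-1}|\rho_s|,\qquad \tau=\lambda/\sqrt{\gamma_0}.
$$
Then $q_s\le m$, $1\le\varphi\le d-1$ and $\kappa\ge1$.

### 2.2 The link

Fix $\varepsilon\in(0,1/4)$ and $J=[\tau_{\min},\tau_{\max}]\subset(0,\infty)$. At a normalized threshold $\sigma$, a bit has mean $\mu(\sigma)=1-2\Phi(\sigma)$. By the identity of Plackett (1954), two bits whose standard Gaussian inputs have correlation $r$ have covariance
$$
c(r;\sigma)=\frac2\pi\int_0^r\frac{e^{-\sigma^2/(1+x)}}{\sqrt{1-x^2}}\,dx. \tag{2.1}
$$
Let $\psi(\cdot;\sigma)$ be the inverse of $c(\cdot;\sigma)$, and let $\mathcal I_\sigma=c([-1+\varepsilon,1-\varepsilon];\sigma)$. Set
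$$
L_1=1\vee\sup\{|\partial_u\psi(u;\sigma)|:\ \sigma\in J,\ u\in\mathcal I_\sigma\}.
$$

### 2.3 Oracle and plug-in estimators

For $\sigma\in J$ define
$$
\widehat c_s(\sigma)=\frac1{nq_s}\sum_{\ell=1}^n\sum_{(j,k)\in\Omega_s}\{Y_j^{(\ell)}-\mu(\sigma)\}\{Y_k^{(\ell)}-\mu(\sigma)\},
$$
$$
\widehat\rho_s(\sigma)=\psi\big(\Pi_{\mathcal I_\sigma}\widehat c_s(\sigma);\sigma\big),\qquad
\widehat\Gamma(\sigma)=(\lambda/\sigma)^2\{I_d+T(\widehat\rho(\sigma))\}.
$$
Let $\bar Y$ be the average of all $nm$ bits, and define $\widehat\tau\in J$ by $\mu(\widehat\tau)=\Pi_{\mu(J)}\bar Y$. The two estimators of Cheng and Chen are
$$
\widehat\Gamma_{\rm or}=\widehat\Gamma(\tau),\qquad \widehat\Gamma_{\rm plug}=\widehat\Gamma(\widehat\tau).
$$

## 3. The contraction theorem

**Theorem 3.1 (Variance contraction).** *Let $g\sim N(0,C)$, where $C$ is an $m\times m$ correlation matrix with $\|C\|=\kappa$. Let $v_i=h_i(g_i)$, where the $h_i$ are real measurable functions with*
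$$
\mathbb Eh_i(G)=0,\qquad\|h_i\|_2\le M_2,\qquad\|h_i\|_\infty\le M_\infty .
$$
*Then, for all $b\in\mathbb R^m$,*
$$
\mathbb E\langle b,v\rangle^2\le\kappa M_2^2|b|^2. \tag{3.1}
$$
*If $0<\varepsilon\le1$ and $A$ is a hollow Hermitian matrix such that $|C_{ij}|\le1-\varepsilon$ whenever $A_{ij}\ne0$, then*
$$
\operatorname{Var}(v^*Av)\le16\,\varepsilon^{-1}M_\infty^2M_2^2\,\kappa^2\|A\|_F^2. \tag{3.2}
$$

Centered threshold signs satisfy the hypotheses with $M_2=1$ and $M_\infty=2$, whatever the thresholds.

**Remark 3.2 (The factor $\varepsilon^{-1}$ is optimal).** Take independent standard normals $G_0,\dots,G_k$. For $1\le i\le k$ put $g_i=G_i$ and $g_{k+i}=\sqrt{1-1/k}\,G_i+G_0/\sqrt k$. Let $h(x)=\sin(\sqrt k\,x)$, and let $A$ be the adjacency matrix of the matching $\{i,k+i\}$. Then $\kappa\le3$, $\|A\|_F^2=2k$, and $\varepsilon=1/(2k)$ is admissible. The product-to-sum formula gives
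$$
\mathbb E[v^\top Av\mid G_0]=k\Big\{e^{-(\sqrt k-\sqrt{k-1})^2/2}-e^{-(\sqrt k+\sqrt{k-1})^2/2}\Big\}\cos G_0 .
$$
The braces tend to $1$, so the variance is at least of order $k^2=\varepsilon^{-1}\|A\|_F^2/4$.

## 4. Operator-norm bounds and minimax rate

### 4.1 Upper bounds

**Assumption 4.1.** We have $\tau\in J$ and $|\rho_s|\le1-2\varepsilon$ for all $1\le s\le d-1$.

**Theorem 4.2 (Oracle and plug-in bounds).** *Suppose Assumption 4.1 holds. Let $\delta\in(0,1)$, $t=\log(6d/\delta)$, and*
$$
\mathcal E=16L_1\Big\{\kappa\sqrt{\frac{\varphi t}{\varepsilon n}}+\frac{dt}{n}\Big\}+K\Big\{\min(\kappa^2\varphi,d)\frac tn+\frac{dt^2}{n^2}\Big\}.
$$
*With probability at least $1-\delta$, the following hold together.*

*(a)* $\ \|\widehat\Gamma_{\rm or}-\Gamma\|\le\gamma_0\mathcal E$.

*(b)* $\ \displaystyle\|\widehat\Gamma_{\rm plug}-\Gamma\|\le\gamma_0\mathcal E+K\gamma_0(1+S_1)\Big\{\sqrt{\frac{\kappa t}{nm}}+\frac tn\Big\}$.

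*If $\|T(\rho)\|\le1-2\varepsilon$, the factor $1+S_1$ in (b) can be omitted.*

These are the bounds of Cheng and Chen, without their two sample-size conditions in (b). Their curvature parameter $L_2$ is a function of $\varepsilon$ and $J$, so it is included in $K$.

The theorem also holds with $\mathcal E$ replaced by
$$
16L_1\kappa\sqrt{\varphi t/(\varepsilon n)}+Kdt/n. \tag{4.1}
$$
For $t\le n$ this is immediate. For $t>n$ it holds because every entry of either error matrix is bounded by $K\gamma_0$.

### 4.2 The minimax rate

Following Cheng and Chen, fix $a_0,\omega>0$ and $\zeta\in(0,1/3)$. Call $\Omega$ *balanced* if there are a set of lags $S$ and a finite set $\Theta\subset[0,1]$, with $|\Theta|\ge\max(3,d^\omega)$, for which
$$
D(u)=\sum_{s\in S}(1-s/d)\,q_s^{-1}e^{2\pi isu}
$$
satisfies $D(0)\ge a_0\varphi$ and $|D(2\theta)|,\,|D(\theta\pm\theta')|\le\zeta D(0)$ for all distinct $\theta,\theta'\in\Theta$.

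Fix $c_0\in(0,1/2)$, take $\varepsilon=(1-c_0)/4$, and let
$$
\mathcal P(\gamma_0)=\big\{\gamma_0\{I_d+T(\rho)\}:\|T(\rho)\|\le c_0\big\}.
$$

**Corollary 4.3 (Minimax rate).** *Let $\Omega$ be balanced, $\lambda/\sqrt{\gamma_0}\in J$, and $n\ge d^2\log d/\varphi$. Then*
$$
\inf_{\widehat\Gamma}\sup_{\Gamma\in\mathcal P(\gamma_0)}\mathbb E\|\widehat\Gamma-\Gamma\|\asymp\gamma_0\sqrt{\varphi\log d/n},
$$
*with constants depending only on $c_0,J,a_0,\omega,\zeta$. Both estimators attain this rate. Over the union of these classes, the rate is the same with $\gamma_0$ replaced by $\lambda^2/\tau_{\min}^2$, and the plug-in estimator attains it.*

## 5. Discussion

The proof of (3.2) shows what each hypothesis does. Centering is used once, to control the linear forms $(Av)_i$ in mean square rather than in variance. Separation is also used once, to provide a vector of bounded length along which $g_j$ moves while $g_i$ stays fixed. The two factors of $\kappa$ arise from assembling the gradient and from estimating its coefficients.

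We do not reprove the fusion-frame inequality, since the results no longer depend on it. Two questions raised by Cheng and Chen are not addressed here: whether the term $dt/n$ can be removed, and whether the risk must be linear in $\kappa$.

---

# Supplementary Material

## S1. Proof of the contraction theorem

Write $g_i=\langle e_i,Z\rangle$, where $Z\sim N(0,I_m)$ and the $e_i$ are the columns of $C^{1/2}$. These are unit vectors with $\langle e_i,e_j\rangle=C_{ij}$. Since $C\preceq\kappa I$ and $C^2\preceq\kappa C$,
$$
\Big|\sum_ix_ie_i\Big|^2\le\kappa|x|^2,\qquad\sum_jC_{ij}^2\le\kappa. \tag{S1.1}
$$

Let $(H_\alpha)_{\alpha\in\mathbb N_0^m}$ be the orthonormal Hermite basis, and put $|\alpha|=\sum_k\alpha_k$. For a square-integrable scalar or vector function $f$ of $Z$, set $f_\alpha=\mathbb E[fH_\alpha]$ and define the norm
$$
\|f\|_*^2=\sum_\alpha\frac{|f_\alpha|^2}{1+|\alpha|}.
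$$
We write $\partial_uf=\langle u,\nabla f\rangle$ for $u\in\mathbb R^m$.

**Lemma S1.1.** *Let $f:\mathbb R^m\to\mathbb R$ be $C^1$, with $f$ and $\nabla f$ bounded.*

*(i) For every $u\in\mathbb R^m$, $\ \|\partial_uf\|_*\le|u|\,\|f\|_2$.*

*(ii) If $\nabla f=\sum_iU_ie_i$ with $U_i\in L^2$, then $\operatorname{Var}f\le\kappa\sum_i\|U_i\|_*^2$.*

*Proof.* Let $1_k$ be the $k$th unit multi-index. The Hermite recursion $(z_k-\partial_k)H_\alpha=\sqrt{\alpha_k+1}\,H_{\alpha+1_k}$ and Gaussian integration by parts give $(\partial_kf)_\alpha=\sqrt{\alpha_k+1}\,f_{\alpha+1_k}$. Substituting $\beta=\alpha+1_k$,
$$
\|\nabla f\|_*^2=\sum_{\beta\ne0}f_\beta^2\sum_k\frac{\beta_k}{|\beta|}=\sum_{\beta\ne0}f_\beta^2=\operatorname{Var}f. \tag{S1.2}
$$
For (i), apply the Cauchy–Schwarz inequality to each Hermite coefficient of $\langle u,\nabla f\rangle$. For (ii), apply the first inequality of (S1.1) to each Hermite coefficient of $\sum_iU_ie_i$. $\square$

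**Proof of Theorem 3.1.**

*Reductions.* Since $v$ is real, $v^*Av=v^\top(\operatorname{Re}A)v$. We may therefore take $A$ real and symmetric.

We may also take each $h_i$ to be $C^1$ with bounded derivative. Indeed, for $0<r<1$ the function $x\mapsto\mathbb Eh_i(rx+\sqrt{1-r^2}\,G)$ has this regularity, is centered, obeys the bounds $M_2$ and $M_\infty$, and tends to $h_i$ in $L^2$ as $r\uparrow1$. By uniform boundedness the products $v_iv_j$ converge in $L^2$ too, so both inequalities pass to the limit.

Write $v_i'=h_i'(g_i)$, so that $\nabla v_i=v_i'e_i$.

*Linear forms.* We have $v_j'=\partial_{e_j}v_j$, so $\|v_j'\|_*\le M_2$ by (i). The function $\langle b,v\rangle$ has mean zero and gradient $\sum_jb_jv_j'e_j$. Hence (ii) gives (3.1).

*Quadratic forms.* Let $A_i$ be the $i$th row of $A$, and put $W_i=\langle A_i,v\rangle$. Then
$$
\nabla(v^\top Av)=2\sum_iv_i'W_i\,e_i .
$$
Sums over $j$ below run over the indices with $A_{ij}\ne0$. For these, put
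$$
u_{ij}=\frac{e_j-C_{ij}e_i}{1-C_{ij}^2}.
$$
Then $\langle u_{ij},e_i\rangle=0$, $\langle u_{ij},e_j\rangle=1$ and $|u_{ij}|^2=(1-C_{ij}^2)^{-1}\le\varepsilon^{-1}$. In particular, $\partial_{u_{ij}}(v_iv_j)=v_iv_j'$. The product rule gives $\partial_{e_i}(v_iW_i)=v_i'W_i+\sum_jA_{ij}C_{ij}v_iv_j'$, that is,
$$
v_i'W_i=\partial_{e_i}(v_iW_i)-\sum_jA_{ij}C_{ij}\,\partial_{u_{ij}}(v_iv_j). \tag{S1.3}
$$
Apply (i) to every term. Then use (3.1) for $W_i$, and Cauchy–Schwarz with (S1.1) for the sum:
$$
\begin{aligned}
\|v_i'W_i\|_*&\le M_\infty\|W_i\|_2+\varepsilon^{-1/2}M_\infty M_2\sum_j|A_{ij}C_{ij}|\\
&\le(1+\varepsilon^{-1/2})\,M_\infty M_2\sqrt\kappa\,|A_i| .
\end{aligned}
$$
Finally, (ii) yields
$$
\operatorname{Var}(v^\top Av)\le4\kappa\sum_i\|v_i'W_i\|_*^2\le4(1+\varepsilon^{-1/2})^2M_\infty^2M_2^2\,\kappa^2\|A\|_F^2 ,
$$
which implies (3.2). $\square$

## S2. Proof of the upper bounds

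The following expansion holds for all arguments, so clipping needs no separate treatment. Define
$$
w(r)=\frac1{\partial_rc(r;\tau)},\qquad b(r)=-\frac{2r}\tau-\frac{\partial_\tau c(r;\tau)}{\partial_rc(r;\tau)} .
$$

**Lemma S2.1.** *For $|r|\le1-2\varepsilon$, $\tau,\sigma\in J$ and $x\in\mathbb R$,*
$$
\Big|\frac{\tau^2}{\sigma^2}\,\psi\big(\Pi_{\mathcal I_\sigma}\{c(r;\tau)+x\};\sigma\big)-r-w(r)x-b(r)(\sigma-\tau)\Big|\le K\{x^2+(\sigma-\tau)^2\}.
$$

*Proof.* By (2.1), the map $(r,\sigma)\mapsto(c(r;\sigma),\sigma)$ is a smooth diffeomorphism from $(-1+\varepsilon,1-\varepsilon)\times(0,\infty)$ onto an open set $U$. On $U$ the clipping is inactive and $\psi$ is smooth. The base points $(c(r;\tau),\tau)$ form a compact subset of $U$. For some $\eta=\eta(\varepsilon,J)>0$, their closed $\eta$-neighborhood is also a compact subset of $U$.

If $x^2+(\sigma-\tau)^2\le\eta^2$, the claim is Taylor's theorem, with $w$ and $b$ obtained by implicit differentiation. Otherwise, since $|\psi|\le1$, the left side is at most $K(1+|x|)$. As $x^2+(\sigma-\tau)^2>\eta^2$, this is at most the right side after enlarging $K$. $\square$

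**Proof of Theorem 4.2.**

*Concentration.* Put $c_s=c(\rho_s;\tau)$ and $w_s=w(\rho_s)$, so that $|w_s|\le L_1$. For a single snapshot, let $v_j=Y_j-\mu(\tau)$ and define
$$
x_s=\frac1{q_s}\sum_{(j,k)\in\Omega_s}v_jv_k-c_s,\qquad y_s=\frac1{q_s}\sum_{(j,k)\in\Omega_s}(v_j+v_k),\qquad z=\frac1m\sum_{j\in\Omega}v_j,
$$
$$
p_a=2\sum_{s=1}^{d-1}w_sx_s\cos(\pi as/d),\qquad a=0,\dots,d .
$$
These $3d$ variables are centered, with $|x_s|,|y_s|,|z|\le5$ and $|p_a|\le10L_1d$.

Up to additive constants, $x_s$ and $p_a$ are hollow symmetric quadratic forms in $v$. Their squared Frobenius norms are $1/(2q_s)$ and at most $2L_1^2\varphi$, respectively. The linear forms $y_s$ and $z$ have coefficient vectors of squared length at most $4/q_s$ and $1/m$. Theorem 3.1, with $C=\Gamma_{\Omega,\Omega}/\gamma_0$, therefore gives
$$
\operatorname{Var}x_s\le\frac{32\kappa^2}{\varepsilon q_s},\quad\operatorname{Var}p_a\le\frac{128L_1^2\kappa^2\varphi}{\varepsilon},\quad\operatorname{Var}y_s\le\frac{4\kappa}{q_s},\quad\operatorname{Var}z\le\frac\kappa m .
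$$
Since $\kappa\ge1$ and $q_s\le m$, each of $x_s,y_s,z$ has variance at most $K\min(\kappa^2/q_s,1)$.

Let a bar denote the average over the $n$ snapshots. Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Section 2.8) states that a centered variable with $|\xi|\le B$ satisfies
$$
|\bar\xi|\le\sqrt{2t\operatorname{Var}(\xi)/n}+Bt/n
$$
with probability at least $1-2e^{-t}$. By a union bound, the following hold together with probability at least $1-6de^{-t}=1-\delta$:
$$
\max_a|\bar p_a|\le16L_1\Big\{\kappa\sqrt{\frac{\varphi t}{\varepsilon n}}+\frac{dt}n\Big\},\qquad|\bar z|\le K\Big\{\sqrt{\frac{\kappa t}{nm}}+\frac tn\Big\}, \tag{S2.1}
$$
$$
\sum_{s=1}^{d-1}(\bar x_s^2+\bar y_s^2+\bar z^2)\le K\Big\{\min(\kappa^2\varphi,d)\frac tn+\frac{dt^2}{n^2}\Big\}. \tag{S2.2}
$$
The rest of the proof is deterministic.

*Linearization.* Let $\sigma$ be either $\tau$ or $\widehat\tau$, and put $\Delta=\mu(\sigma)-\mu(\tau)$. Clipping is a contraction and $\bar Y-\mu(\tau)=\bar z$, so $|\Delta|\le|\bar z|$. Since $|\mu'|$ is bounded below on $J$, also $|\sigma-\tau|\le K|\bar z|$. Expanding the products gives
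$$
\widehat c_s(\sigma)-c_s=\bar x_s+(\Delta^2-\Delta\bar y_s).
$$
The term in parentheses is at most $2(\bar y_s^2+\bar z^2)$ in absolute value. It is also bounded by an absolute constant, so its square is at most $K(\bar y_s^2+\bar z^2)$. Applying Lemma S2.1 at each lag, we obtain
$$
\frac{\widehat\Gamma(\sigma)-\Gamma}{\gamma_0}=T\big((w_s\bar x_s)_s\big)+T(R)+\Big(\frac{\tau^2}{\sigma^2}-1\Big)I_d+(\sigma-\tau)\,T\big((b(\rho_s))_s\big), \tag{S2.3}
$$
where $|R_s|\le K(\bar x_s^2+\bar y_s^2+\bar z^2)$.

*The oracle terms.* For any $f\in\mathbb R^{d-1}$, the matrix $T(f)$ is a principal submatrix of the $2d\times2d$ circulant with first row
$$
(0,f_1,\dots,f_{d-1},0,f_{d-1},\dots,f_1).
$$
The eigenvalues of this symmetric circulant are the numbers $2\sum_sf_s\cos(\pi as/d)$, $0\le a\le d$. Hence the first term of (S2.3) has norm at most $\max_a|\bar p_a|$. The second has norm at most $2\sum_s|R_s|$. By (S2.1) and (S2.2), their sum has norm at most $\mathcal E$. The last two terms vanish when $\sigma=\tau$, which proves (a).

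*The calibration terms.* For $\sigma=\widehat\tau$, the last two terms of (S2.3) have total norm at most
$$
K|\bar z|\,\big\{1+\|T((b(\rho_s))_s)\|\big\}.
$$
By (2.1), $\partial_\tau c$ and $\partial_rc$ extend analytically in $r$ to the open unit disk, jointly continuously in $(r,\tau)$. The first vanishes at $r=0$, and the second has no zeros. Cauchy's estimate on the circle $|r|=1-\varepsilon$ therefore gives
$$
b(r)=\sum_{k\ge1}\beta_kr^k,\qquad|\beta_k|\le K(1-\varepsilon)^{-k}.
$$
It follows that $|b(\rho_s)|\le K|\rho_s|$, so $\|T((b(\rho_s))_s)\|\le KS_1$. Together with (S2.1), this proves (b).

Suppose finally that $\|T(\rho)\|\le1-2\varepsilon$. The entrywise $k$th power of $T(\rho)$ is a principal submatrix of $T(\rho)^{\otimes k}$, so its norm is at most $(1-2\varepsilon)^k$. Thus
$$
\|T((b(\rho_s))_s)\|\le\sum_{k\ge1}|\beta_k|(1-2\varepsilon)^k\le K,
$$
which proves the last assertion. $\square$

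## S3. Proof of the minimax rate

*Upper bound.* On $\mathcal P(\gamma_0)$ we have $|\rho_s|\le\|T(\rho)\|\le1-2\varepsilon$ and $\kappa\le3/2$. Use Theorem 4.2 in the form (4.1), without the factor $1+S_1$, and recall that $\varphi\ge1$. For every $t>\log(6d)$, either estimator has error at most $K\gamma_0\{\sqrt{\varphi t/n}+dt/n\}$ outside an event of probability $6de^{-t}$. Integration over $t$ gives
$$
\mathbb E\|\widehat\Gamma-\Gamma\|\le K\gamma_0\big\{\sqrt{\varphi\log d/n}+d\log d/n\big\}.
$$
The first term dominates when $n\ge d^2\log d/\varphi$.

*Lower bound.* We include the argument of Cheng and Chen for completeness. For $\theta\in\Theta$, let $B_\theta$ be the hollow symmetric Toeplitz matrix with lags $q_s^{-1}\cos(2\pi s\theta)$ for $s\in S$, and zero otherwise. Then $\|B_\theta\|\le2\varphi$ and $\|(B_\theta)_{\Omega,\Omega}\|_F^2\le2\varphi$. Testing against the unit vector $d^{-1/2}(e^{2\pi ij\theta})_j$ shows that, for $\theta'\ne\theta$,
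$$
\|B_\theta-B_{\theta'}\|\ge\operatorname{Re}\{D(0)+D(2\theta)-D(\theta-\theta')-D(\theta+\theta')\}\ge(1-3\zeta)a_0\varphi .
$$
Put
$$
\eta=\frac{c_0}2\min\Big\{\frac1\varphi,\sqrt{\frac{\log|\Theta|}{n\varphi}}\Big\},\qquad\Gamma_\theta=\gamma_0(I_d+\eta B_\theta)\in\mathcal P(\gamma_0).
$$
Let $\nu_j\in[-1/2,1/2]$ be the eigenvalues of $\eta(B_\theta)_{\Omega,\Omega}$. For the unquantized samples on $\Omega$, the Kullback–Leibler divergence of the law under $\Gamma_\theta$ from the law under $\gamma_0I_d$ is
$$
\frac n2\sum_j\{\nu_j-\log(1+\nu_j)\}\le\frac n2\sum_j\nu_j^2\le n\eta^2\varphi\le\frac{\log|\Theta|}{16}.
$$

Fano's inequality (Tsybakov, 2009, Chapter 2) states that if all the candidate laws have divergence at most $H$ from a fixed law, every test has average error probability at least $1-(H+\log2)/\log|\Theta|$. Here this exceeds $0.3$. Apply it to the test that selects the $\Gamma_\theta$ nearest to a given estimator. The worst-case risk is then at least
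$$
0.15\,(1-3\zeta)\,a_0\gamma_0\,\eta\varphi\ \gtrsim\ \gamma_0\min\{1,\sqrt{\varphi\log d/n}\}.
$$
This applies in particular to estimators based on the bits. Since $\varphi\le d$, the assumption on $n$ gives $\varphi\log d/n\le1$.

For the union of classes, use the lower bound at the largest scale $\lambda^2/\tau_{\min}^2$ and the plug-in upper bound at every scale. $\square$
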